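\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title[Optimal exponents in Hardy inequalities]
{Optimal exponents in Hardy inequalities with homogeneous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which $p$ the weight in a sharp Hardy inequality may be multiplied, with no loss in the constant, by an arbitrary function on the unit sphere of normalised $L^p$ norm one. For $(-\Delta)^s$ we give the complete answer for all $0<s<d/2$. For the $L^m$ norm of the gradient we find the optimal $p$ when $1<m\le2$, and for $m>2$ we determine exactly when each of the two natural lower bounds for $p$ is attained. The last result rests on a sharp Sobolev inequality on the sphere.
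\end{abstract}

\maketitle

\section{Introduction}

\noindent
Hardy's inequality
\begin{equation}\label{hardy}
\int_{\R^d}|\nabla u|^2\,dx\ge\frac{(d-2)^2}{4}\int_{\R^d}\frac{|u|^2}{|x|^2}\,dx,
\qquad u\in C_0^\infty(\R^d),\quad d\ge3,
\end{equation}
does not allow a larger constant, but it does allow the weight to be redistributed between different directions. Let $d\sigma$ be the rotation invariant \emph{probability} measure on $\Sp^{d-1}$, and let $\|\cdot\|_p$ be the norm in $L^p(\Sp^{d-1},d\sigma)$. Hoffmann-Ostenhof and Laptev \cite[Theorem 1.1]{HL} proved that $|x|^{-2}$ in \eqref{hardy} can be replaced by $\Phi(x/|x|)\,|x|^{-2}$ for every $\Phi\ge0$ with $\|\Phi\|_p=1$, provided that
\begin{equation}\label{pHL}
p\ge1+\frac{(d-2)^2}{2(d-1)}.
\end{equation}
The smaller $p$ is, the stronger such a statement becomes. For $(-\Delta)^s$ with $s\le1$ they used rearrangement, which gives $p=d/(2s)$ \cite[Theorem 1.7]{HL} and does not recover \eqref{pHL} at $s=1$. Here we extend their main theorem, with optimal exponents, to all powers of the Laplacian and to the $L^m$ norm of the gradient.

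\medskip
\noindent
For $0<s<d/2$ and $\ell=0,1,\dots$ put
$$
\lambda_\ell=2^{2s}\,\frac{\Gamma^2\big((d+2s+2\ell)/4\big)}{\Gamma^2\big((d-2s+2\ell)/4\big)}.
$$
The number $\lambda_0$ is the sharp Hardy constant for $(-\Delta)^s$, see \cite{H,Ya}.

\begin{theorem}\label{frac}
Let $d\ge2$, $0<s<d/2$ and $1<p<\infty$. The inequality
\begin{equation}\label{Hs}
\int_{\R^d}|(-\Delta)^{s/2}u|^2\,dx\ge\lambda_0\int_{\R^d}\frac{\Phi(x/|x|)}{|x|^{2s}}\,|u|^2\,dx
\end{equation}
holds for all $u\in C_0^\infty(\R^d)$ and all $\Phi\ge0$ with $\|\Phi\|_p=1$ if and only if
$$
p\ge p_s:=\frac{\lambda_1+\lambda_0}{\lambda_1-\lambda_0}.
$$
\end{theorem}

\begin{remark}
At $s=1$ this is \eqref{pHL}. We always have $(d-1)/(2s)<p_s<d/(2s)$, so the result is strictly stronger than \cite[Theorem 1.7]{HL}. For $\sqrt{-\Delta}$ in $\R^3$ the exponent $3$ is replaced by $(\pi^2+4)/(\pi^2-4)\approx2.36$. Rellich's inequality is the case $s=2$.
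\end{remark}

\noindent
Now let $1<m<d$. We call $p\in(1,\infty)$ \emph{admissible} if
\begin{equation}\label{Hm}
\int_{\R^d}|\nabla u|^m\,dx\ge\Big(\frac{d-m}{m}\Big)^m\int_{\R^d}\frac{\Phi(x/|x|)}{|x|^m}\,|u|^m\,dx
\end{equation}
for all $u\in C_0^\infty(\R^d)$ and all $\Phi\ge0$ with $\|\Phi\|_p=1$. The constant is the sharp one for $\Phi\equiv1$. Roy \cite{R} showed that $p=d/m$ is admissible. Put
$$
p_0=1+\frac{(d-m)^2}{m(d-1)}<\frac dm
$$
and
\begin{equation}\label{cubic}
C(m)=(m-1)^3+(d+1)(m-1)(m+d-3)-(d-1)(d+1)^2(m-2).
\end{equation}
For $d\ge4$ the cubic $C$ has exactly one zero in $(2,d)$, which we denote by $m_d$. For $d=2,3$ we set $m_d=d$.

\begin{theorem}\label{grad}
Let $d\ge2$ and $1<m<d$. No $p<p_0$ is admissible, and $p_0$ is admissible if and only if $m\le m_d$. In particular, if $m\le2$ or $d\le3$, then $p$ is admissible if and only if $p\ge p_0$.
\end{theorem}

\begin{remark}
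At $m=2$ we again obtain \eqref{pHL}. One has $m_4\approx2.32$ and $m_d=2+1/d+O(d^{-2})$.
\end{remark}

\noindent
A second obstruction comes from weights concentrating near a ray. For $1<m<n$ define $\beta_*(n,m)>0$ by
\begin{equation}\label{betastar}
\beta_*^n=\frac{|\Sp^{n-1}|}{|\Sp^n|}\;n^{\frac nm-1}\Big(\frac{n-m}{m-1}\Big)^{n-\frac nm}\,
\frac{\Gamma(\frac nm)\,\Gamma(n+1-\frac nm)}{\Gamma(n)}.
\end{equation}
By \cite{A,T}, $|\Sp^n|^{1/n}\beta_*$ is the infimum of $\|\nabla f\|_{L^m}/\|f\|_{L^{nm/(n-m)}}$ over nonzero $f\in C_0^\infty(\R^n)$.

\begin{theorem}\label{endpoint}
Let $1<m<d-1$. No $p<(d-1)/m$ is admissible, and $p=(d-1)/m$ is admissible if and only if
\begin{equation}\label{endcond}
m>2\qquad\text{and}\qquad\frac{d-m}{m}\le\beta_*(d-1,m).
\end{equation}
\end{theorem}

\begin{remark}
By Stirling's formula, the $(d-1)$-th power of the ratio of $\beta_*(d-1,m)$ to $(d-m)/m$ tends to $\sqrt{m-1}$ as $d\to\infty$. Thus for every $m>2$ the optimal exponent is $(d-1)/m$ in all large dimensions. For $m=3$, $d=7$ condition \eqref{endcond} holds because $4096/729<729/128$, and the optimal exponent is $2$.
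\end{remark}

\begin{remark}
By Lemma \ref{reduction} the admissible exponents form a closed interval $[p_*,\infty)$. Theorems \ref{grad} and \ref{endpoint} say exactly when the natural guess $p_*=\max\{p_0,(d-1)/m\}$ is correct. In all other cases, for instance for $d=4$, $m=3$, it is false and
$$
\max\{p_0,(d-1)/m\}<p_*\le d/m.
$$
We have no formula for $p_*$ in those cases.
\end{remark}

\noindent
Theorem \ref{endpoint} follows from a sharp Sobolev inequality on the sphere, which is stated as Theorem \ref{sobolev} in Section 4.

\medskip
\noindent
The proof of \eqref{pHL} in \cite{HL} relies on the spectral estimates of \cite{DEL}, which go back to \cite{BV,B} and also yield the necessity of \eqref{pHL}. Roy \cite{R} added power weights in the case $m=2$ and reached $p=(d-1)/m$ for $m<d-1$, but with an unspecified constant. To our knowledge, for $s\ne1$ and $m\ne2$ the sharp constant was so far known only with the exponents given by rearrangement.

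For Theorem \ref{frac} we compare eigenvalues with those of a conformally invariant operator, an idea due to Beckner \cite{B}; see also \cite{DZ}. For the other two theorems we prove the inequality \eqref{S} below. Its analogue for $m=1$ was recently obtained by Fan, Li and Zhang \cite{FLZ}, using Bochner's formula for stationary graphs. Our method is different. It combines the classical verification argument of Hamilton--Jacobi theory with a matching of masses similar to that in transport proofs of Sobolev inequalities \cite{CNV}.

\section{Auxiliary statements}

\noindent
From now on $n=d-1$, and a prime on an exponent denotes its conjugate. We need two known results. The first is Beckner's form \cite{B} of Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L}.

\begin{theorem}\label{beckner}
Let $n\ge1$, $1<p<\infty$ and $t=n/(2p)$. If $v=\sum v_\ell$ is the expansion of $v\in C^\infty(\Sp^n)$ in spherical harmonics, then
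$$
\|v\|_{2p'}^2\le\sum_{\ell\ge0}B_\ell\,\|v_\ell\|_2^2,\qquad
B_0=1,\quad\frac{B_{\ell+1}}{B_\ell}=\frac{\ell+n/2+t}{\ell+n/2-t}.
$$
\end{theorem}

\noindent
The second is the diagonalisation of $(-\Delta)^s$ by the Mellin transform, see \cite{Ya}.

\begin{theorem}\label{yafaev}
Let $0<s<d/2$, $f\in C_0^\infty(\R)$, and let $Y_\ell$ be a spherical harmonic of degree $\ell$ with $\|Y_\ell\|_2=1$. For $u=|x|^{s-d/2}f(\log|x|)\,Y_\ell(x/|x|)$ one has
$$
\int_{\R^d}|(-\Delta)^{s/2}u|^2\,dx=|\Sp^n|\int_\R
2^{2s}\left|\frac{\Gamma\big(\frac{d+2s+2\ell}4+\frac{i\tau}2\big)}{\Gamma\big(\frac{d-2s+2\ell}4+\frac{i\tau}2\big)}\right|^2|\hat f(\tau)|^2\,d\tau,
$$
where $\hat f$ is the unitary Fourier transform. The multiplier has its minimum $\lambda_\ell$ at $\tau=0$. Orthogonal harmonics give functions that are orthogonal for this quadratic form.
\end{theorem}

\begin{lemma}\label{compare}
We have $\lambda_1>\lambda_0$ and $n/(2s)<p_s<d/(2s)$. If $p=p_s$, then $\lambda_\ell\ge\lambda_0B_\ell$ for all $\ell$.
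\end{lemma}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$. We integrate the identity
$$
\psi\Big(\frac{a+1}2\Big)-\psi\Big(\frac a2\Big)=\int_0^\infty\frac{e^{-(a-1/2)x}}{\cosh(x/2)}\,dx
$$
over $|a-\ell-d/2|<s$ and obtain
\begin{equation}\label{ratio}
\log\frac{\lambda_{\ell+1}}{\lambda_\ell}=\int_0^\infty e^{-(\ell+n/2)x}\,\frac{2\sinh sx}{x\cosh(x/2)}\,dx.
\end{equation}
Since $1/\cosh(x/2)>e^{-x/2}$, Frullani's formula gives $\lambda_1/\lambda_0>(d+2s)/(d-2s)$. Hence $1<p_s<d/(2s)$.

Let $t=n/(2p_s)$ and $F(x)=\sinh sx-\sinh tx\,\cosh(x/2)$. By \eqref{ratio} and Frullani's formula,
$$
I_\ell:=\log\frac{\lambda_{\ell+1}}{\lambda_\ell}-\log\frac{B_{\ell+1}}{B_\ell}
=\int_0^\infty e^{-(\ell+n/2)x}\,\frac{2F(x)}{x\cosh(x/2)}\,dx.
$$
The definition of $p_s$ means that $I_0=0$, so $F$ takes both signs on $(0,\infty)$. This forces $t<s<t+1/2$. In particular $p_s>n/(2s)$, and $F$ is positive for small $x>0$ and negative for large $x$.

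Being a combination of at most six real exponentials, $F$ has at most five real zeros. As it is odd, at most two of them are positive. Thus $F$ changes sign exactly once on $(0,\infty)$, say at $x_0$. Then $(e^{-\ell x}-e^{-\ell x_0})F(x)\ge0$ for $x>0$, whence $I_\ell\ge e^{-\ell x_0}I_0=0$. Summing these inequalities completes the proof.
\end{proof}

\medskip
\noindent
We turn to \eqref{Hm}. For $m>1$ and $\kappa>0$ let $L(y)=(1+y^2/\kappa^2)^{m/2}$ and consider the inequality
\begin{equation}\label{S}
J(\rho):=\int_{\Sp^n}\rho\,L\Big(\frac{|\nabla\rho|}{\rho}\Big)\,d\sigma\ge\|\rho\|_{p'},
\qquad 0<\rho\in C^1(\Sp^n).
\end{equation}
With $\rho=v^m$ and $\beta=\kappa/m$ it reads
\begin{equation}\label{Sv}
\int_{\Sp^n}\big(|\nabla v|^2+\beta^2v^2\big)^{m/2}\,d\sigma\ge\beta^m\,\|v\|_{mp'}^m.
\end{equation}

\begin{lemma}\label{reduction}
An exponent $p$ is admissible if and only if \eqref{S} holds with $\kappa=d-m$.
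\end{lemma}

\begin{proof}
Assume \eqref{S}. For $u\in C_0^\infty(\R^d)$ put $\rho(\omega)=\int_0^\infty|u(r\omega)|^mr^{\kappa-1}dr$. Then $\rho\in C^1(\Sp^n)$ and
$$
\int_0^\infty\big(\nabla|u|^m\big)(r\omega)\,r^\kappa\,dr=-\kappa\rho(\omega)\,\omega+\nabla\rho(\omega).
$$
The two vectors on the right are orthogonal, so H\"older's inequality gives
$$
\big(\kappa^2\rho^2+|\nabla\rho|^2\big)^{m/2}\le m^m\rho^{m-1}\int_0^\infty|\nabla u(r\omega)|^m\,r^{d-1}dr.
$$
By convexity $L-yL'\le1$, so adding $\varepsilon>0$ to $\rho$ increases the integrand in $J$ by at most $\varepsilon$. Where $\rho=0$ we have $\nabla\rho=0$. Applying \eqref{S} to $\rho+\varepsilon$ and letting $\varepsilon\to0$, we find
$$
\int_{\R^d}|\nabla u|^m\,dx\ge\beta^m|\Sp^n|\,\|\rho\|_{p'}\ge\beta^m|\Sp^n|\int_{\Sp^n}\Phi\rho\,d\sigma,
$$
which is \eqref{Hm}.

Conversely, let $v>0$ be smooth and $0\not\equiv f\in C_0^\infty(\R)$. Insert into \eqref{Hm} the function $u=|x|^{-\beta}f(T^{-1}\log|x|)\,v(x/|x|)$ and the normalised multiple of $v^{m(p'-1)}$ as $\Phi$. Dividing by $T$ and letting $T\to\infty$ we get \eqref{Sv}.
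\end{proof}

\medskip
\noindent
In the rest of this section $\kappa>0$ is arbitrary, $1<p<n+1$ and
$$
\nu=\frac{n}{p-1}>1.
$$
Let $y=y(\xi)$ be the inverse of the function $\xi=L'(y)$, and let $G(\xi)=\min_{a\in\R}\,(L(a)-\xi a)$. Both functions are smooth on $\R$, and we use them for $\xi\ge0$. Writing $\zeta=y^2/\kappa^2$, we have $\xi=m\kappa^{-2}y(1+\zeta)^{m/2-1}$, $G(0)=1$ and
\begin{equation}\label{G}
G=L(y)-\xi y,\qquad G'=-y,\qquad yG=\frac\xi m\big(\kappa^2-(m-1)y^2\big),
\end{equation}
\begin{equation}\label{k}
k:=\frac{\xi y'}{y}=\frac{1+\zeta}{1+(m-1)\zeta}.
\end{equation}
Define
$$
\bar y(\xi)=\int_0^1t^n\,y(t\xi)\,dt,\qquad z=(\nu-1)\,\bar y,\qquad U=\frac{nz}{y}.
$$
An integration by parts gives
\begin{equation}\label{ybar}
\xi\bar y'=y-(n+1)\bar y.
\end{equation}
By \eqref{k}, $k$ moves monotonically from $1$ to $1/(m-1)$ as $\xi$ increases. Since $y(t\xi)/y(\xi)=\exp\big(-\int_t^1k(\tau\xi)\,d\tau/\tau\big)$, it follows that
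\begin{equation}\label{U}
U\ \text{moves monotonically from}\ \ U_0=\frac{n(\nu-1)}{n+2}\ \ \text{to}\ \ U_\infty=\frac{n(\nu-1)}{n+m'}.
\end{equation}
It is nondecreasing for $m\ge2$ and nonincreasing for $m\le2$. The whole proof is governed by the two functions
\begin{equation}\label{R}
R(\xi)=n-\frac{\nu\kappa^2}{nm}+\frac{y^2}{n}\,\Pi(U),\qquad M(\xi)=\frac{\nu y}{n}-z,
\end{equation}
where
$$
\Pi(U)=U^2-\frac{n-1}{n}\,\nu\,U+\frac{m-1}{m}\,\nu.
$$

The function $h(\xi)=G/\xi-z$ satisfies $h'=-L(y)/\xi^2-z'<0$ and maps $(0,\infty)$ onto $\R$. Let $b$ be its inverse. For $c\in\R$ the function
$$
\Psi_c(\xi)=G-\xi z-c\,\xi=\xi\,(h(\xi)-c)
$$
is positive on $[0,b(c))$ and has a simple zero at $b(c)$. Consequently
$$
K(c)=\int_0^{b(c)}\Psi_c^{p-1}\,d\xi
$$
is a $C^1$ function with $K'(c)=-(p-1)\int_0^{b(c)}\xi\,\Psi_c^{p-2}\,d\xi<0$, and $K(-\infty)=\infty$, $K(+\infty)=0$.

For $0<\theta<\pi$ let
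$$
w(\theta)=\frac{|\Sp^{n-1}|}{|\Sp^n|}\,\sin^{n-1}\theta,\qquad V(\theta)=\int_0^\theta w,\qquad X=\cot\theta.
$$
Thus $V$ and $w$ are the normalised volume and perimeter of a cap of radius $\theta$. Given $\gamma\in C^1(0,\pi)$, put
$$
c(\theta)=nX+\gamma(\theta),\qquad\Psi(\theta,\xi)=\Psi_{c(\theta)}(\xi).
$$
In the region $0\le\xi<b(c(\theta))$ we define
\begin{align*}
S(\theta,\xi)&=V(\theta)-p\,w(\theta)\int_0^\xi\Psi(\theta,\eta)^{p-1}\,d\eta,\\
D(\theta,\xi)&=-w^{-1}\partial_\theta S+p\,\Psi^{p-1}\big(G-(n-1)X\xi\big)-(p-1)\Psi^p.
\end{align*}
Along any $C^1$ curve $\xi(\theta)$ in this region, these definitions give
\begin{equation}\label{curve}
\frac1w\,\frac{d}{d\theta}S(\theta,\xi(\theta))=p\,\Psi^{p-1}\Big(G(\xi)-\frac{(w\xi)'}{w}\Big)-(p-1)\Psi^p-D.
\end{equation}

\begin{lemma}\label{defect}
We have $D(\theta,0)=0$ and
\begin{equation}\label{Dxi}
\partial_\xi D=p(p-1)\,\xi\,\Psi^{p-2}\Big(R(\xi)-(n-1)\gamma M(\xi)-\gamma'-(n+1)X\gamma-\gamma^2\Big).
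\end{equation}
Moreover,
\begin{equation}\label{Dtop}
\lim_{\xi\uparrow b(c(\theta))}w\,D(\theta,\xi)=\frac{d}{d\theta}\Big(p\,w\,K(c(\theta))-V\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $w'=(n-1)Xw$,
$$
-w^{-1}\partial_\theta S=-1+p(n-1)X\int_0^\xi\Psi^{p-1}d\eta-p(p-1)\,c'\int_0^\xi\eta\,\Psi^{p-2}d\eta.
$$
This gives $D(\theta,0)=0$, as $\Psi(\theta,0)=1$, and it also gives \eqref{Dtop}. Differentiating $D$ in $\xi$ we obtain
$$
\partial_\xi D=p(p-1)\Psi^{p-2}\Big(-c'\xi+\big(G-(n-1)X\xi-\Psi\big)\,\partial_\xi\Psi-\frac\nu n\,y\Psi\Big).
$$
By \eqref{G} and \eqref{ybar},
\begin{gather*}
-c'=n(1+X^2)-\gamma',\qquad G-(n-1)X\xi-\Psi=\xi\,(z+X+\gamma),\\
\partial_\xi\Psi=nz-\nu y-nX-\gamma,\qquad
\frac{y\Psi}{\xi}=\frac{\kappa^2-(m-1)y^2}{m}-y\,(z+nX+\gamma).
\end{gather*}
On substitution the terms with $X^2$, $Xz$ and $Xy$ cancel. The terms free of $\gamma$ add up to $\xi$ times
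$$
n-\frac{\nu\kappa^2}{nm}+nz^2-\frac{n-1}{n}\,\nu yz+\frac{m-1}{nm}\,\nu y^2=R,
$$
and the others are those displayed in \eqref{Dxi}.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that $\gamma$ can be chosen so that $c(0+)=+\infty$, $c(\pi-)=-\infty$,
$$
p\,w\,K(c(\theta))\ge V(\theta)\qquad\text{and}\qquad D(\theta,\xi)\ge0
$$
for $0<\theta<\pi$ and $0\le\xi<b(c(\theta))$. Then \eqref{S} holds.
\end{lemma}

\begin{proof}
By density we may assume that $\rho$ is a nonconstant polynomial, positive on $\Sp^n$, so that its level sets have measure zero. Define $\rho_*$ on $[0,\pi]$, with values in $[\min\rho,\max\rho]$, by $\sigma\{\rho<\rho_*(\theta)\}=V(\theta)$. This function is continuous and strictly increasing. So is $\Phi=(\rho_*/\|\rho\|_{p'})^{p'-1}$, and $\int_0^\pi\Phi^pw=1$. Therefore
$$
0<\int_0^\theta\Phi^pw<V(\theta),\qquad0<\theta<\pi.
$$
As $\xi$ runs from $0$ to $b(c(\theta))$, the function $S(\theta,\xi)$ decreases from $V(\theta)$ to $V-pwK(c)\le0$, and $\partial_\xi S<0$. Hence the equation
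$$
S(\theta,\xi(\theta))=\int_0^\theta\Phi^pw
$$
defines a $C^1$ function on $(0,\pi)$ with $0<\xi(\theta)<b(c(\theta))$.

We have $\xi(0+)=0$ because $b(+\infty)=0$. As $\theta\to\pi$,
$$
p\int_0^{\xi(\theta)}\Psi^{p-1}d\eta=\frac1{w(\theta)}\int_\theta^\pi(\Phi^p-1)\,w\to0,
$$
while $\Psi\ge\Psi_0\ge1/2$ on a fixed interval $0\le\eta\le\eta_0$ once $c(\theta)\le0$. Thus also $\xi(\pi-)=0$.

The left side of \eqref{curve} equals $\Phi^p$, which by Young's inequality is at least $p\Psi^{p-1}\Phi-(p-1)\Psi^p$. Since $D\ge0$, we conclude that
\begin{equation}\label{riccati}
G(\xi)-\frac{(w\xi)'}{w}\ge\Phi\qquad\text{on }(0,\pi).
\end{equation}

The function $\Theta=\rho_*^{-1}\circ\rho$ on $\Sp^n$ has distribution $w\,d\theta$. By the definition of $G$,
$$
\rho\,L(|\nabla\rho|/\rho)\ge\rho\,G(\xi(\Theta))+\xi(\Theta)\,|\nabla\rho|.
$$
By the isoperimetric inequality on $\Sp^n$, for almost every $t$ in the range of $\rho$ the normalised area of $\{\rho=t\}$ is at least $w(\rho_*^{-1}(t))$. The coarea formula, an integration by parts and \eqref{riccati} now give
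\begin{multline*}
J(\rho)\ge\int_0^\pi\rho_*\,G(\xi)\,w\,d\theta+\int_0^\pi w\xi\,d\rho_*\\
=\int_0^\pi\rho_*\big(G(\xi)\,w-(w\xi)'\big)\,d\theta\ge\int_0^\pi\rho_*\Phi\,w\,d\theta=\|\rho\|_{p'}.\qedhere
\end{multline*}
\end{proof}

\section{Proofs of the main results}

\noindent
{\it Proof of Theorem \ref{frac}.}

\medskip
\noindent
Since $\|\Phi\|_p$ increases with $p$, it is enough to prove \eqref{Hs} for $p=p_s$. Let $u\in C_0^\infty(\R^d\setminus\{0\})$, and expand $u(r\,\cdot)=\sum u_\ell(r\,\cdot)$ in spherical harmonics. By Theorem \ref{yafaev}, Lemma \ref{compare} and Theorem \ref{beckner},
\begin{align*}
\int_{\R^d}|(-\Delta)^{s/2}u|^2\,dx
&\ge|\Sp^n|\int_0^\infty\sum_\ell\lambda_\ell\,\|u_\ell(r\,\cdot)\|_2^2\;r^{d-1-2s}\,dr\\
&\ge\lambda_0\,|\Sp^n|\int_0^\infty\|u(r\,\cdot)\|_{2p'}^2\;r^{d-1-2s}\,dr.
\end{align*}
H\"older's inequality on the sphere gives \eqref{Hs}. For $s<d/2$ the set $C_0^\infty(\R^d\setminus\{0\})$ is dense in $H^s(\R^d)$, so the general case follows by Fatou's lemma.

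Conversely, suppose that \eqref{Hs} holds with some $p$. Let $v=1+\varepsilon Y_1$, where $Y_1$ is real and $\|Y_1\|_2=1$. Take for $\Phi$ the normalised multiple of $v^{2(p'-1)}$, and let $u=|x|^{s-d/2}f(T^{-1}\log|x|)\,v(x/|x|)$ with $0\not\equiv f\in C_0^\infty(\R)$. As $T\to\infty$, Theorem \ref{yafaev} yields
$$
\lambda_0+\lambda_1\varepsilon^2\ge\lambda_0\|v\|_{2p'}^2=\lambda_0\Big(1+\frac{p+1}{p-1}\,\varepsilon^2+o(\varepsilon^2)\Big).
$$
Hence $\lambda_1/\lambda_0\ge(p+1)/(p-1)$, that is, $p\ge p_s$. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{grad}.}

\medskip
\noindent
By Lemma \ref{reduction} we have to study \eqref{S} with $\kappa=n+1-m$. For $\rho=1+\varepsilon Y_1$,
$$
J(\rho)=1+\frac{mn}{2\kappa^2}\,\varepsilon^2+o(\varepsilon^2),\qquad
\|\rho\|_{p'}=1+\frac{\varepsilon^2}{2(p-1)}+o(\varepsilon^2).
$$
So \eqref{S} requires $p\ge p_0$. From now on $p=p_0$ and $\gamma=0$. Then
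$$
\nu=\frac{mn^2}{\kappa^2},\qquad R=\frac{y^2}{n}\,\Pi(U),
$$
and a direct computation gives
\begin{equation}\label{PiU0}
(n+2)^2\,\Pi(U_0)=(n+2)^2\,\frac{m-1}{m}\,\nu-(\nu-1)\big((n-2)\nu+n^2\big)=\frac{n^2(m-1)}{\kappa^4}\,C(m).
\end{equation}
It is clear from \eqref{cubic} that $C>0$ on $(1,2]$. If $d=3$, then $C(m)=(m-3)^2(m+7)$. If $d\ge4$, then $C$ is convex on $(1,\infty)$ and $C(d)=-d^2(d-1)(d-3)<0$. Thus $m_d$ is well defined, and for $1<m<d$ we have $\Pi(U_0)\ge0$ if and only if $m\le m_d$.

\medskip
\noindent
{\it The case $m\le m_d$.} We claim that $R\ge0$. For $n=1$ this is obvious from the formula for $\Pi$, so let $n\ge2$. The parabola $\Pi$ has its vertex at $U_1=(n-1)\nu/(2n)$, and $U_0-U_1$ has the sign of
\begin{equation}\label{vertex}
m(n^2-n+2)-2\kappa^2.
\end{equation}
If $m\ge2$, then $\kappa\le n-1$ and \eqref{vertex} is positive. By \eqref{U} we have $U\ge U_0>U_1$, so $\Pi(U)\ge\Pi(U_0)\ge0$. If $m<2$ and $U_0\le U_1$, then $U\le U_0\le U_1$, and the same conclusion holds.

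There remains the case $m=2-\delta<2$, $U_0>U_1$. Positivity of \eqref{vertex} means that $\delta(n^2+3n-2)+2\delta^2<2(n+1)$. For $n\ge2$ this implies $\delta<2/(n+2/3)$, so that $\delta<3/4$ and $\delta(n-1)<2$. Therefore
\begin{align*}
\frac{4m\kappa^2}{\nu}\,\Pi(U_1)&=4(1-\delta)(n-1+\delta)^2-(2-\delta)^2(n-1)^2\\
&\ge\delta(n-1)\big(8(1-\delta)-\delta(n-1)\big)>0,
\end{align*}
and $\Pi$ is positive everywhere. The claim is proved.

By \eqref{Dxi} we now have $D\ge0$. The function
\begin{equation}\label{N}
N(\theta)=p\,w(\theta)\,K(n\cot\theta)-V(\theta)
\end{equation}
satisfies $N(0+)=0$, and $N'\ge0$ by \eqref{Dtop}. Hence $N\ge0$, and Lemma \ref{criterion} gives \eqref{S}.

\medskip
\noindent
{\it The case $m>m_d$.} Now $\Pi(U_0)<0$, so $R(\xi)<0$ for small $\xi>0$. Let $a$ solve $a'=a\,z(a\sin\theta)$, $a(0)=\varepsilon$. Since $z(0)=0$, for small $\varepsilon>0$ the solution exists on $[0,\pi]$ and $0<a\le2\varepsilon$. Put $\xi(\theta)=a(\theta)\sin\theta$. Then $\xi'=(X+z(\xi))\,\xi$, which means that
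$$
G(\xi)-\frac{(w\xi)'}{w}=\Psi(\theta,\xi(\theta))=:\Phi(\theta).
$$
For $0\le\eta\le\xi(\theta)$ we have $\Psi(\theta,\eta)=1+O(\varepsilon)$ uniformly. Thus the curve lies in the region where $S$ is defined, $S(\theta,\xi(\theta))$ has the limits $0$ and $1$ at the endpoints, and $D(\theta,\xi(\theta))<0$ by \eqref{Dxi}. Integrating \eqref{curve} we get
$$
\int_0^\pi\Phi^pw\,d\theta=1+\int_0^\pi D(\theta,\xi(\theta))\,w\,d\theta<1.
$$
Regard $\rho(\theta)=\exp\int_0^\theta y(\xi(t))\,dt$ as a function of the polar angle. It belongs to $C^1(\Sp^n)$, because $\rho'$ vanishes at $0$ and $\pi$. By \eqref{G} and H\"older's inequality,
$$
J(\rho)=\int_0^\pi\big(\rho\,G(\xi)+\xi\rho'\big)\,w\,d\theta=\int_0^\pi\rho\,\Phi\,w\,d\theta<\|\rho\|_{p'}.
$$
So \eqref{S} fails. \qed

\section{A Sobolev inequality on the sphere}

\noindent
At the critical exponent $p=n/m$ the function $R$ may change sign, and we need a nonzero $\gamma$.

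\begin{theorem}\label{sobolev}
Let $2\le m<n$ and $\beta>0$. For all real $v\in W^{1,m}(\Sp^n)$,
\begin{equation}\label{sob}
\int_{\Sp^n}\big(|\nabla v|^2+\beta^2v^2\big)^{m/2}\,d\sigma\ge\min\{\beta,\beta_*(n,m)\}^m\;\|v\|_{nm/(n-m)}^m,
\end{equation}
and the constant is sharp.
\end{theorem}

\begin{remark}
For $m=2$ we have $\beta_*^2=n(n-2)/4$, and \eqref{sob} is Aubin's inequality \cite{A}. For sharp inequalities on $\Sp^n$ in which $\|\nabla v\|_m$ and $\|v\|_m$ appear separately, see \cite{A} and the recent paper \cite{ZZ}. By Minkowski's inequality the left side of \eqref{sob} is at most $(\|\nabla v\|_m^2+\beta^2\|v\|_m^2)^{m/2}$. It is the smaller quantity that is needed for \eqref{Hm}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Constants show that the best constant is at most $\beta^m$. Functions $f(\cdot/\varepsilon)$ in normal coordinates, with $f\in C_0^\infty(\R^n)$ and $\varepsilon\to0$, show that it is at most $\beta_*^m$. The left side of \eqref{sob} increases with $\beta$. By density it therefore suffices to prove \eqref{S} for
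$$
p=\frac nm,\qquad\kappa=m\beta,\qquad\beta\le\beta_*.
$$
For these values
$$
\nu=\frac{nm}{n-m},\qquad U_\infty=\frac{n(m-1)}{n-m},\qquad\Pi(U)=(U-1)(U-U_\infty).
$$

\medskip
\noindent
{\it Step 1. $R$ is nonincreasing and $M$ is increasing.} Put $Z=y\big(y-(n+m')\bar y\big)$. Then $y^2(U_\infty-U)=U_\infty Z$, so that
$$
R=n-\frac{\kappa^2}{n-m}-\frac{U_\infty}{n}\,(U-1)\,Z.
$$
By \eqref{U}, $U$ is nondecreasing, $Z\ge0$, and $U\ge U_0\ge n/(n-2)>1$. From \eqref{k} and \eqref{ybar} we find
$$
\xi Z'=(k+1-m')\,y^2-(n+1-k)Z=(n+1-k)(H-Z),
$$
where
$$
H=\frac{\kappa^2}{m-1}\cdot\frac{1-k}{n+1-k}
$$
is nondecreasing. The function $E=\xi^{n+1}/y$ increases from $E(0+)=0$, and $(EZ)'=E'H$. Hence $Z\le H$ and $Z'\ge0$. This proves the assertion about $R$.

Next, $\xi^2y'=m\zeta(1+\zeta)^{m/2}/(1+(m-1)\zeta)$ is increasing, so $y'(t\xi)\le t^{-2}y'(\xi)$ for $0<t\le1$. Therefore $\bar y'=\int_0^1t^{n+1}y'(t\xi)\,dt\le y'/n$, and $M'=\nu y'/n-(\nu-1)\bar y'\ge y'/n>0$.

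\medskip
\noindent
{\it Step 2. The derivative of the function $N$ in \eqref{N} changes sign at most once, from plus to minus.} Let $\mathbb P_c$ be the probability measure on $(0,b(c))$ proportional to $\xi\,\Psi_c^{p-2}d\xi$. By Lemma \ref{defect} with $\gamma=0$, $N'(\theta)$ is a positive multiple of $\int R\,d\mathbb P_{n\cot\theta}$. It suffices to show that $\int R\,d\mathbb P_c$ is nondecreasing in $c$.

We pass to the variable $u=h(\xi)$, in which $R$ is nondecreasing. The density of $\mathbb P_c$ is proportional to
$$
(u-c)^{p-2}\,g(u),\quad u>c,\qquad\text{where}\quad g=\frac{\xi^{p-1}}{L(y)/\xi^2+z'}.
$$
We have to check that $\mathbb P_c\{u>a\}$ is nondecreasing in $c$ for $c<a$.

If $p\ge2$ and $c_1<c_2$, then the ratio of the densities of $\mathbb P_{c_2}$ and $\mathbb P_{c_1}$ is nondecreasing in $u$, which implies the assertion. If $p<2$, we write
$$
\mathbb P_c\{u>a\}=\int_a^\infty(u-c)^{p-2}g(u)\,du\ \Big/\int_0^\infty t^{p-2}g(c+t)\,dt.
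$$
The numerator increases with $c$. The function $L(y)/\xi^2=\kappa^2m^{-2}(1+\zeta)^{2-m/2}/\zeta$ decreases in $\xi$. The function $y'=k\,y/\xi$ is nonincreasing in $\xi$, and hence so is $z'$. Thus $g$ increases in $\xi$ and decreases in $u$, and the denominator decreases with $c$.

\medskip
\noindent
{\it Step 3. $N\ge0$.} As $\xi\to\infty$,
$$
y\sim\Big(\frac{\kappa^m\xi}{m}\Big)^{\frac1{m-1}},\qquad G\sim-\frac{m-1}{m}\,\xi y,\qquad z\sim\frac{m-1}{n-m}\,y.
$$
Therefore
$$
\Psi_0(\xi)\sim-A\,\xi^{m'},\qquad A=\frac{n(m-1)}{m(n-m)}\Big(\frac{\kappa^m}{m}\Big)^{\frac1{m-1}}.
$$
Let $c\to-\infty$. From $\Psi_0(b)=cb$ we get $b=b(c)\sim(|c|/A)^{m-1}$. Since $\Psi_0$ is decreasing, dominated convergence gives
$$
K(c)=|c|^{p-1}b^p\int_0^1\Big(t-\frac{\Psi_0(bt)}{\Psi_0(b)}\Big)^{p-1}dt
\sim|c|^{n-1}A^{p-n}\int_0^1(t-t^{m'})^{p-1}dt.
$$
The last integral equals $(m-1)\,\Gamma(n-p)\Gamma(p)/\Gamma(n)$. Putting $c=n\cot\theta$, using $p(m-1)=n-p$ and comparing with \eqref{betastar}, we obtain
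$$
N(\pi-)=(\beta_*/\beta)^n-1\ge0.
$$
As $N(0+)=0$, Step 2 shows that $N\ge0$ on $(0,\pi)$.

\medskip
\noindent
{\it Step 4. The choice of $\gamma$.} Define $c\in C^1(0,\pi)$ by the equation
$$
p\,w(\theta)\,K(c(\theta))=V(\theta).
$$
The quotient $V/w$ tends to $0$ at $\theta=0$ and to $\infty$ at $\theta=\pi$, so $c(0+)=+\infty$ and $c(\pi-)=-\infty$. Since $K$ is decreasing, Step 3 says precisely that
$$
\gamma(\theta):=c(\theta)-n\cot\theta\ge0.
$$
By Step 1, the bracket in \eqref{Dxi} is then a nonincreasing function of $\xi$. So for each $\theta$ the function $D(\theta,\cdot)$ is first nondecreasing and then nonincreasing. It vanishes at $\xi=0$, and by \eqref{Dtop} it tends to zero as $\xi\uparrow b(c(\theta))$. Hence $D\ge0$, and Lemma \ref{criterion} gives \eqref{S}.
\end{proof}

\section{Proof of Theorem \ref{endpoint}}

\noindent
By Lemma \ref{reduction}, $p$ is admissible if and only if \eqref{Sv} holds with $\beta=(d-m)/m$. By density, \eqref{Sv} then extends to all real $v\in C^1(\Sp^n)$.

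If $p<n/m$, then $mp'>nm/(n-m)$, and \eqref{Sv} fails for the functions $f(\cdot/\varepsilon)$ in normal coordinates as $\varepsilon\to0$.

Let $p=n/m$. If $m\le2$, then
$$
mp_0-n=2-m+\frac{(m-1)^2}{n}>0,
$$
so $p<p_0$ and $p$ is not admissible by Theorem \ref{grad}. If $m>2$, then Theorem \ref{sobolev} shows that \eqref{Sv} holds if and only if $\beta\le\beta_*(n,m)$. \qed

\end{document}
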